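\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{natbib}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\E}{\mathbb E}
\newcommand{\bb}{\bar b}

\begin{document}
\title{The First Price Welfare Guarantee Fails for Multi-Unit Demand}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
When values are independent, every Bayes-Nash equilibrium of the single-item first price auction achieves a $1-1/e^2\approx.8647$ fraction of the optimal welfare, and this is tight \citep{JL23a}. We show that the guarantee does not extend to the pay-as-bid auction, the multi-unit form of the first price auction. For every number of units $k\ge2$, we construct independent submodular valuations and an equilibrium that achieves less than a $.863$ fraction of the optimal welfare. If each bidder may submit only one price and one quantity, the failure is much larger: as $k$ grows, the fraction can be as low as $e/(e+1)\approx.731$. This closes more than half of the gap between the previous worst example and the smoothness bound of $1-1/e$. Both equilibria are explicit, involve no overbidding, and work for every tie-breaking rule.
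\end{abstract}

\section{Introduction}

Smoothness shows that the first price auction achieves a $1-1/e$ fraction of the optimal welfare in equilibrium \citep{ST13}. \citet{HTW18} found that independence of the values yields a better guarantee, and \citet{JL23a} identified the exact one, $1-1/e^2$.

Treasury securities are often sold by the multi-unit version of this auction. In the \emph{pay-as-bid}, or discriminatory, auction, the $k$ highest bids win the $k$ units and each winning bid is paid. The smoothness bound carries over unchanged to any number of units and any submodular valuations \citep{KMST13}. The worst single-item example carries over too: let every bidder want all $k$ units at a constant marginal value. To our knowledge no worse submodular example has been found. It is therefore natural to ask whether a single item is the worst case, so that $1-1/e^2$ is the guarantee for the pay-as-bid auction as a whole.

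The answer is no, already for two units.

\begin{theorem}\label{thm:main}
For every $k\ge2$, the $k$-unit pay-as-bid auction has an instance with independent submodular valuations and a Bayes-Nash equilibrium whose expected welfare is less than a $.863$ fraction of the optimal welfare.
\end{theorem}

Theorem~\ref{thm:main} allows a separate bid for each unit. \citet{KMST13} also study \emph{uniform bidding}, common in practice, in which a bidder names one price and one quantity. They prove the same $1-1/e$ guarantee for it. Here the departure from the single-item constant is large.

\begin{theorem}\label{thm:uniform}
Let $k\ge2$ and $\varepsilon>0$, and let $N$ be a Poisson random variable with mean $1$. The $k$-unit pay-as-bid auction with uniform bidding has an instance with independent submodular valuations and a Bayes-Nash equilibrium whose expected welfare is at most a
\[
\Big(1+\frac{k-1}{ek}\,\E[\min(N,k)]\Big)^{-1}+\varepsilon
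\]
fraction of the optimal welfare. The first term is below $.859$ for $k=2$ and tends to $e/(e+1)\approx.731$ as $k\to\infty$.
\end{theorem}

These theorems do not determine the exact worst case under either interface. The margin in Theorem~\ref{thm:main} is also small, and we have not optimized it. What that theorem settles is qualitative: the single-item constant is the wrong answer for every $k\ge2$, so no argument can extend it to multi-unit demand.

\subsection{Approach}

The single-item guarantee rests on a lower bound on the values of winners. If $X$ is the distribution function of the winning bid, then an agent who wins at bid $b$ has value at least $b+X(b)/X'(b)$. Low-valued agents can therefore bid close to their values only where $X$ is steep. This in turn requires the high-valued agent to bid there often, which limits how much she loses.

Our construction breaks this relation. With two units, we arrange the bidders so that the auction splits into two contests. In the first, a high bidder faces a crowd of low bidders. In the second, a middle bidder joins them. The high bidder has a lower value for the second unit, but her bid for it keeps the middle bidder from shading. The second contest is the more competitive one, and a low bidder would like to bid more there than in the first. She cannot. The unit she gains by outbidding the middle bidder is her \emph{second} unit, and a second bid may not exceed a first. She submits one price for both units, and so bids more in the first contest than any single-item equilibrium would allow. For suitable distributions, the extra loss on the first unit outweighs the high efficiency of the second.

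\subsection{Structure}

Section~\ref{sec:related} reviews earlier work and Section~\ref{sec:prelims} gives the model. Section~\ref{sec:warmup} proves Theorem~\ref{thm:uniform}, whose example is simpler and introduces the crowd of low bidders. Section~\ref{sec:construction} builds the equilibrium for Theorem~\ref{thm:main}, and Section~\ref{sec:mainproof} computes its welfare. Two calculations are deferred to the appendix.

\section{Related Work}\label{sec:related}

The inefficiency of asymmetric first price auctions goes back to \citet{V61}. The $1-1/e$ bound of \citet{ST13} is tight for correlated values \citep{S14}. For independent values, \citet{HHT14} gave an example with efficiency about $.869$, and \citet{HTW18} proved a guarantee of $.743$. \citet{JL23a} closed the gap at $1-1/e^2$ and then showed that the best equilibrium has the same worst case \citep{JL23b}. \citet{CJLT26} give a short proof of the guarantee, which uses the lower bound on winners' values described above.

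For the pay-as-bid auction with submodular valuations, \citet{KMST13} prove the $1-1/e$ guarantee under both bidding interfaces. They also show that the standard proof template cannot improve it. Their argument for this concerns the template and does not exhibit an equilibrium. \citet{CKST16} give a complete-information mixed equilibrium with efficiency about $1/1.109\approx.90$. \citet{HSV26} study unit-demand bidders and large supply, and remark on the difficulty of extending the analysis of Jin and Lu to several units. \citet{ACPRW14} show that multi-unit demand generally makes pay-as-bid equilibria inefficient.

We borrow three ideas. Setting one high bidder against many rarely active low bidders, whose highest bid has distribution function proportional to $1/(1-b)$, is due to \citet{HHT14}. Choosing the bid distributions first and recovering values from first-order conditions is the viewpoint of \citet{JL23a}. That pay-as-bid bidders often submit equal bids for several units was observed by \citet{EK98}. The new ingredient in Theorem~\ref{thm:main} is the use of such equal bids to carry competition from one unit to another.

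\section{Technical Preliminaries}\label{sec:prelims}

There are $k$ identical units. A bidder's type is a vector of marginal values $v_1\ge\dots\ge v_k\ge0$, which is to say that her valuation is submodular. Types are private and are drawn independently from commonly known distributions. As in the single-item literature, these distributions may be continuous.

Each bidder submits bids $\beta_1\ge\dots\ge\beta_k\ge0$. The $k$ highest bids win, with ties between bidders broken by an arbitrary rule, and winners pay their winning bids. A bidder's expected utility is
\begin{equation}\label{eq:utility}
\sum_{j=1}^k (v_j-\beta_j)\Pr[\text{her $j$th bid wins}].
\end{equation}
Apart from ties, her $j$th bid wins exactly when at most $k-j$ bids of other bidders exceed it. Under \emph{uniform bidding}, only vectors of the form $(b,\dots,b,0,\dots,0)$ are allowed.

A profile of possibly randomized strategies is a \emph{Bayes-Nash equilibrium} if each type of each bidder submits only bids that maximize \eqref{eq:utility}. Its \emph{efficiency} is the expected total value of the winners divided by the expected maximum total value.

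To keep ties out of our examples, we let values and bids go slightly below zero. For $\delta\in(0,1/2]$, a \emph{$\delta$-shifted} auction is defined as above, except that the lowest allowed value and bid is $-\delta$ in place of $0$. All $k$ units are always allocated.

\begin{lemma}\label{lem:shift}
Suppose that for every $\delta\in(0,1/2]$ there is an equilibrium of a $\delta$-shifted auction with expected welfare at most $W$ and expected optimal welfare at least $V$, where $0\le W\le V$ and $V>0$. Then there are equilibria of ordinary auctions with efficiency at most $W/V+\varepsilon$, for every $\varepsilon>0$.
\end{lemma}
\begin{proof}
Add $\delta$ to every marginal value and every bid. Allocations and the utilities \eqref{eq:utility} are unchanged, so we obtain an equilibrium of an ordinary auction. The welfare of every allocation rises by $k\delta$, so its efficiency is at most $(W+k\delta)/(V+k\delta)$. Take $\delta$ small.
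\end{proof}

We also use the standard fact that first-order conditions suffice when they produce monotone values.

\begin{lemma}\label{lem:foc}
Let $G\ge0$ be continuous on $[a,\infty)$, constant on $[c,\infty)$, and piecewise continuously differentiable with $G'>0$ on $(a,c]$, where derivatives are taken from the left. Suppose that $w(b)=b+G(b)/G'(b)$ is nondecreasing on $(a,c]$. Then for each $b\in(a,c]$, the bid $\beta=b$ maximizes $(w(b)-\beta)G(\beta)$ over $\beta\ge a$, and the maximum is nonnegative.
\end{lemma}
\begin{proof}
On $(a,c)$ the derivative in $\beta$ is $G'(\beta)\,(w(b)-w(\beta))$, which is nonnegative for $\beta<b$ and nonpositive for $\beta>b$. On $[c,\infty)$ the function is nonincreasing. Finally, $w(b)\ge b$.
\end{proof}

\section{Warmup: Uniform Bidding}\label{sec:warmup}

The starting point is a single-item equilibrium in which everyone who wins has nearly the same value. We then concentrate each low bidder's equilibrium utility in her first unit. This changes neither her incentives nor the equilibrium welfare, but it raises the optimum.

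\begin{proof}[Proof of Theorem~\ref{thm:uniform}]
Fix $n\ge2$, and put $u=1/e$ and $h=1-1/n$. We work in a $\delta$-shifted auction. Bidder $H$ has marginal value $h$ for every unit and bids $0$ for all $k$ units. Each of $n$ low bidders independently draws a number $b$ from the continuous distribution function
\[
B(b)=\begin{cases}u^{1/(n-1)}(1+b/\delta), & -\delta\le b\le0,\\[2pt]
\big(u/(1-b)\big)^{1/(n-1)}, & 0\le b\le 1-u,\end{cases}
\]
and bids $b$ for all $k$ units. If $b\le0$ she is \emph{dormant}, and all her marginal values equal $b$. If $b>0$ she is \emph{active}, and her marginal values are
\[
(1-u+ku,\;1-u,\;\dots,\;1-u).
\]
Thus there is one active type, which randomizes its bid. Its value for $q\ge1$ units is $ku+q(1-u)$, and its value for all $k$ units is $k$.

We check the three kinds of deviation, each to a price $\beta$ for $q\ge1$ units.

\emph{An active bidder.} If $0<\beta\le1-u$, she wins her $q$ units with probability $B(\beta)^{n-1}=u/(1-\beta)$ and otherwise wins nothing. Her utility is
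\[
\frac{u}{1-\beta}\,\big(ku+q(1-u-\beta)\big)\le ku,
\]
with equality when $q=k$. A price above $1-u$ gives at most $ku$. At price $0$ she wins something with probability at most $u$, so her utility is again at most $ku$. A negative price loses to $H$. Her strategy is therefore optimal.

\emph{A dormant bidder.} She can win only at a nonnegative price, and her values are nonpositive, so she cannot gain.

\emph{Bidder $H$.} Her utility is $q(h-\beta)B(\beta)^n$. For $0\le\beta\le h$ we have $B(\beta)^n\le B(0)^n(1-\beta)^{-1/h}$, and Bernoulli's inequality gives $1-\beta/h\le(1-\beta)^{1/h}$. For $\beta<0$ we have $(h-\beta)(1+\beta/\delta)^n\le h$, because $\delta\le h$. Prices above $h$ are unprofitable. Hence no deviation gives more than her equilibrium utility $khB(0)^n$.

In equilibrium one bidder receives all the units, so the welfare is at most $k$. Let $N_n$ be the number of active bidders. A feasible allocation gives one unit to each of $\min(N_n,k)$ active bidders and the remaining units to $H$. Since $h\le1$, the expected optimal welfare is at least
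\[
kh+(1-u+ku-h)\,\E[\min(N_n,k)]\;\ge\;kh+(k-1)u\,\E[\min(N_n,k)].
\]
The variable $N_n$ is binomial with parameters $n$ and $1-e^{-1/(n-1)}$, so it converges in distribution to $N$. Take $n$ large and apply Lemma~\ref{lem:shift}. For the last sentence of the theorem, $\E[\min(N,2)]=2-3/e$, and $\E[\min(N,k)]\to1$ as $k\to\infty$.
\end{proof}

\paragraph{Discussion:}
This profile is not an equilibrium when separate bids are allowed. An active bidder would bid $1-u$ for her first unit and keep her other bids low. To prove Theorem~\ref{thm:main}, we need low bidders who choose equal bids voluntarily. They will do so if their later units face steeper competition than their earlier ones.

\section{An Equilibrium with Linked Bids}\label{sec:construction}

Fix $k\ge2$ and let
\[
m=\lceil k/2\rceil,\qquad \ell=\lfloor k/2\rfloor,\qquad s=\ell/m\in[\tfrac12,1].
\]
The reader may keep in mind the case $m=\ell=s=1$. We work in a $\delta$-shifted auction with a high bidder $H$, a middle bidder $M$, and $n$ low bidders, where $n$ is large.

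\paragraph{Bids.}
Let $\bb=17/40$. For $0\le b\le\bb$ define
\begin{equation}\label{eq:YZ}
Y(b)=\frac{23/40}{1-b},\qquad
Z(b)=\begin{cases}\dfrac12\Big(\dfrac{9/10}{1-b}\Big)^5, & b\le \frac1{10},\\[10pt]
\dfrac{13/40}{3/4-b}, & b\ge\frac1{10},\end{cases}
\end{equation}
and
\[
Q(b)=Z(b)/Y(b),\qquad R(b)=\max\{2Z(b)-1,\,0\}.
\]
All four functions are continuous on $[0,\bb]$ and equal $1$ at $\bb$. Extend them by $1$ to the right of $\bb$. For $-\delta\le b<0$, put $Y(b)=Y(0)(1+b/\delta)^n$ and $Z=Q=R=0$.

On the two pieces in \eqref{eq:YZ}, $Q$ is a constant multiple of $(1-b)^{-4}$ and of $(1-b)/(3/4-b)$ respectively, so it is increasing. Hence $Y$, $Q$ and $R$ are distribution functions. The only atom among them is that of $Q$ at $0$, and $R$ is supported on $[\frac1{10},\bb]$. The bids are independent and are generated as follows.
\begin{itemize}
\item $H$ draws $b$ from $Q$ and bids $b$ for all $k$ units.
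\item $M$ draws $b$ from $R$, bids $b$ for $\ell$ units, and bids $-\delta$ for the rest.
\item Each low bidder draws $b$ from $Y^{1/n}$ and bids $b$ for all $k$ units. The highest low bid thus has distribution function $Y$.
\end{itemize}

\begin{lemma}\label{lem:winprob}
Against these bids, a bidder's $j$th bid $\beta$ wins with the following probability, evaluated at $\beta$.
\[
\begin{array}{l|cc}
 & j\le m & j>m\\ \hline
H & Y & YR\\
\text{a low bidder} & QY^{1-1/n} & QY^{1-1/n}R
\end{array}
\]
For $M$ and $j\le\ell$, the probability is $Z(\beta)$. At $\beta=0$, the entries for $M$ and for the low bidders are upper bounds.
\end{lemma}
\begin{proof}
Every bidder has an opponent whose $k$ bids almost surely exceed $-\delta$, so bids of $-\delta$ play no role. Being outbid by $H$ or by a low bidder puts $k$ bids above $\beta$, and then the bid loses. Being outbid by $M$ alone puts $\ell$ bids above $\beta$, and then the $j$th bid wins exactly when $\ell\le k-j$, that is, when $j\le m$. Independence gives the products. The only possible tie of positive probability is with the atom of $H$ at $0$, and the formulas count it as a win.
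\end{proof}

\paragraph{Values.}
Define $r$ on $[0,\bb]$ and $w_n$ on $(0,\bb]$ by
\[
r(b)=\begin{cases}b, & b\le\frac1{10},\\[2pt] b+\dfrac{(YR)(b)}{(YR)'(b)}, & b>\frac1{10},\end{cases}
\qquad\quad
w_n(b)=b+\frac{G_n(b)}{G_n'(b)},\quad G_n=(1+sR)\,QY^{1-1/n}.
\]
The types are the following.
\begin{itemize}
\item When $H$ bids $b$, her marginal value is $1$ for each of her first $m$ units and $r(b)$ for each of her last $\ell$ units.
\item $M$ has marginal value $3/4$ for her first $\ell$ units and $-\delta$ for the rest. She has a single type, which randomizes.
\item When a low bidder bids $b>0$, all her marginal values are $w_n(b)$. When she bids $b\le0$, they all equal $b$, and we call her dormant.
\end{itemize}
Each type depends only on that bidder's own draw, so the types are independent. The next lemma, proved in the appendix, makes these values explicit.

\begin{lemma}\label{lem:values}
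For $b\in[\frac1{10},\bb]$,
\begin{equation}\label{eq:r}
r(b)=\frac34-\frac{117/10}{5t^2+36t+18},\qquad\text{where } t=R(b).
\end{equation}
As $n\to\infty$, $w_n$ converges uniformly to
\begin{equation}\label{eq:w}
w(b)=\begin{cases}b+\dfrac{1-b}{5}, & b\le\frac1{10},\\[8pt]
\dfrac34-\dfrac{13}{40}\cdot\dfrac{2s}{1-s+4sZ(b)}, & b>\frac1{10}.\end{cases}
\end{equation}
The function $r$ is increasing, and $w_n$ is increasing for all large $n$.
\end{lemma}

In particular $r<3/4$, so every valuation is submodular. No bid exceeds the corresponding marginal value.

\begin{lemma}\label{lem:equilibrium}
For all large $n$ and every $\delta\in(0,1/2]$, this profile is a Bayes-Nash equilibrium under every tie-breaking rule.
\end{lemma}
\begin{proof}
For $H$ and $M$ we show that each bid separately maximizes its own term of \eqref{eq:utility}. For the low bidders we use the constraint that bids are nonincreasing.

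\emph{Bidder $H$.} Each of her first $m$ bids earns $(1-\beta)Y(\beta)$. This equals $23/40$ on $[0,\bb]$ and is smaller above $\bb$. It is no larger below $0$, since $(1-\beta)(1+\beta/\delta)^n\le1$ there.

Each of her last $\ell$ bids earns $(r(b)-\beta)Y(\beta)R(\beta)$, which is zero for $\beta\le\frac1{10}$. If $b\le\frac1{10}$, then $r(b)\le\frac1{10}$, so this is never positive and $\beta=b$ is optimal. If $b>\frac1{10}$, then $\beta=b$ is optimal by Lemma~\ref{lem:foc}, applied to $YR$ with $a=\frac1{10}$ and $c=\bb$.

\emph{Bidder $M$.} Each of her first $\ell$ bids earns $(3/4-\beta)Z(\beta)$, or at most this much when $\beta=0$. This function is zero for $\beta<0$. It increases on $[0,\frac1{10}]$, where its logarithmic derivative is $5/(1-\beta)-1/(3/4-\beta)>0$. It is constant on $[\frac1{10},\bb]$ and decreases above $\bb$. So every bid in the support of $R$ is optimal. Her remaining units have the lowest possible value and cannot earn anything.

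\emph{A low bidder.} A dormant bidder can win only at a nonnegative price, so she cannot gain. Consider the type with marginal value $w_n(b)>0$, and write
\[
f(\beta)=(w_n(b)-\beta)\,Q(\beta)Y(\beta)^{1-1/n}.
\]
By Lemma~\ref{lem:winprob}, a bid vector $\beta_1\ge\dots\ge\beta_k$ earns at most
\[
\sum_{j\le m}f(\beta_j)+\sum_{j>m}f(\beta_j)R(\beta_j)\;\le\; m f(\beta^+)+\ell f(\beta^-)R(\beta^-),
\]
where $\beta^+$ and $\beta^-$ give the largest terms of the two sums. Necessarily $\beta^+\ge\beta^-$, so $R(\beta^+)\ge R(\beta^-)$. There are three cases.
\begin{itemize}
\item If $f(\beta^+)\le f(\beta^-)$, the bound is at most $(m+\ell R(\beta^-))f(\beta^-)$.
\item If $f(\beta^+)>f(\beta^-)$ and $f(\beta^+)\ge0$, it is at most $(m+\ell R(\beta^+))f(\beta^+)$.
\item If $0>f(\beta^+)>f(\beta^-)$, it is negative.
\end{itemize}
Now $(m+\ell R(\beta))f(\beta)=m\,(w_n(b)-\beta)G_n(\beta)$, which is zero for $\beta<0$. By Lemma~\ref{lem:foc}, applied to $G_n$ with $a=0$ and $c=\bb$, this expression has a nonnegative maximum at $\beta=b$. Bidding $b$ for all units attains that maximum.
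\end{proof}

Every bid in this equilibrium consists of one price and one quantity, so it is also an equilibrium under uniform bidding.

\section{Proof of Theorem~\ref{thm:main}}\label{sec:mainproof}

Giving $m$ units to $H$ and $\ell$ units to $M$ is always feasible, so the optimal welfare is at least
\[
V=m\big(1+\tfrac34 s\big).
\]
We compare the equilibrium welfare $W_n$ with $V$.

\begin{lemma}\label{lem:loss}
$W_n$ does not depend on $\delta$, and $(V-W_n)/m$ converges as $n\to\infty$ to
\begin{equation}\label{eq:loss}
\Lambda(s)=.030951+\int_{1/2}^1\Big(\frac14+\frac{13}{40}\cdot\frac{2s(1-s+2sz)}{1-s+4sz}\Big)\frac{13}{10z+13}\,dz+sJ,
\end{equation}
where
\[
J=\frac{117}{4}\int_0^1\frac{t(1+t)}{(18+5t)(5t^2+36t+18)}\,dt .
\]
\end{lemma}
\begin{proof}
The allocation splits into two blocks. A block of $m$ units goes to the higher of $H$ and the top low bidder. A block of $\ell$ units goes to the highest of $H$, $M$ and the top low bidder. If $H$ wins the second block, she also wins the first. Her value per unit is thus $1$ in the first block and $r$ in the second. Dormant bidders never win. It follows that
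\[
\frac{V-W_n}{m}=\int(1-w_n)\,Q\,dY+s\int\big(\tfrac34-w_n\big)\,QR\,dY+s\int\big(\tfrac34-r\big)\,YR\,dQ,
\]
with all integrals over $(0,\bb]$. Nothing here depends on $\delta$. By Lemma~\ref{lem:values} we may replace $w_n$ by $w$ in the limit. Throughout the range, $Q\,dY=Z\,db/(1-b)$.

On $(0,\frac1{10}]$ we have $R=0$ and $1-w=\frac45(1-b)$. This interval contributes
\[
\frac45\int_0^{1/10}Z\,db=\frac{.9-(.9)^5}{10}=.030951 .
\]

On $(\frac1{10},\bb]$ use the variable $z=Z(b)\in(\frac12,1]$, for which $dz=Z\,db/(3/4-b)$. Then
\[
Q\,dY=\kappa\,dz,\qquad Y\,dQ=(1-\kappa)\,dz,\qquad\text{where}\quad \kappa=\frac{3/4-b}{1-b}=\frac{13}{10z+13}.
\]
The first two integrals together have integrand $\big(\frac14+(1+sR)(\frac34-w)\big)\kappa$. Since $1+sR=1-s+2sz$, formula \eqref{eq:w} turns this into the integrand in \eqref{eq:loss}.

In the third integral substitute $t=R=2z-1$. Then $1-\kappa=5(1+t)/(18+5t)$ and $dz=dt/2$, and formula \eqref{eq:r} gives $sJ$.
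\end{proof}

We need only two values of $\Lambda$. They are computed in the appendix.

\begin{lemma}\label{lem:numbers}
$\Lambda(1)>.2400$ and $\Lambda(\frac12)>.1886$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For fixed $z\in[\frac12,1]$, the term of \eqref{eq:loss} that is nonlinear in $s$ is
\[
\frac{2s(1-s+2sz)}{1-s+4sz}=\frac1z\cdot\frac{pq}{p+q},\qquad p=2sz,\quad q=1-s+2sz .
\]
Both $p$ and $q$ are positive affine functions of $s$, and $pq/(p+q)$ is concave in $(p,q)$. Hence $\Lambda$ is concave on $[\frac12,1]$. By Lemma~\ref{lem:numbers},
\[
\Lambda(1)>.23975=.137\cdot\tfrac74
\qquad\text{and}\qquad
\Lambda(\tfrac12)>.188375=.137\cdot\tfrac{11}8 .
\]
Concavity now gives $\Lambda(s)>.137\,(1+\frac34s)$ for every $s\in[\frac12,1]$.

By Lemma~\ref{lem:loss}, $W_n<.863\,V$ for all large $n$. Fix such an $n$ for which Lemma~\ref{lem:equilibrium} also holds. Lemma~\ref{lem:shift} then gives an equilibrium of an ordinary pay-as-bid auction with efficiency below $.863$.
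\end{proof}

\appendix
\section{Deferred Proofs}

\begin{proof}[Proof of Lemma~\ref{lem:values}]
On $(\frac1{10},\bb]$ write $z=Z(b)$ and $t=R(b)=2z-1$. Then
\[
\frac34-b=\frac{13/20}{1+t},\qquad
\frac{Y'}{Y}=\frac{1}{3/4-b}\cdot\frac{13}{18+5t},\qquad
\frac{R'}{R}=\frac{1}{3/4-b}\cdot\frac{1+t}{t}.
\]
Adding the last two expressions and inverting gives
\[
r(b)-b=\Big(\frac34-b\Big)\frac{t(18+5t)}{5t^2+36t+18},
\qquad\text{so}\qquad
\frac34-r(b)=\Big(\frac34-b\Big)\frac{18(1+t)}{5t^2+36t+18}.
\]
This is \eqref{eq:r}. The right side of \eqref{eq:r} increases in $t$ and equals $\frac1{10}$ at $t=0$. Hence $r$ is continuous and increasing on $[0,\bb]$.

Since $G_n=(1+sR)ZY^{-1/n}$,
\[
\frac{G_n'}{G_n}=\begin{cases}\dfrac{5-1/n}{1-b}, & 0<b\le\frac1{10},\\[10pt]
\dfrac{1}{3/4-b}\cdot\dfrac{1-s+4sz}{1-s+2sz}-\dfrac{1}{n(1-b)}, & \frac1{10}<b\le\bb.\end{cases}
\]
Using $(3/4-b)z=13/40$, we see that $w_n$ converges to the function $w$ in \eqref{eq:w}. On the closure of each piece, the convergence is uniform for both the function and its derivative. On each closed piece $w'$ is strictly positive. At $b=\frac1{10}$, $w$ jumps upward, from $.28$ to
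\[
\frac34-\frac{13}{40}\cdot\frac{2s}{1+s}\ge.425 .
\]
Therefore $w_n$ is increasing for all large $n$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:numbers}]
We use $\ln\frac{23}{18}=.245122\ldots$, $\ln\frac53=.510825\ldots$ and $\ln2=.693147\ldots$. Partial fractions give
\begin{align*}
I_1&=\int_{1/2}^1\frac{13}{10z+13}\,dz=\frac{13}{10}\ln\frac{23}{18}>.31865,\\
I_2&=\int_{1/2}^1\frac{2z+1}{4z+1}\cdot\frac{13}{10z+13}\,dz=\frac{I_1}2+\frac{13}{84}\Big(\ln\frac53-\ln\frac{23}{18}\Big)>.2004 .
\end{align*}
Next, $J=\frac{117}4\int_0^1 t/g(t)\,dt$, where
\[
g(t)=\frac{(18+5t)(5t^2+36t+18)}{1+t}=25t^2+245t+493-\frac{169}{1+t}.
\]
We have
\[
\int_0^1 t\,g(t)\,dt=\frac{25}4+\frac{245}3+\frac{493}2-169(1-\ln2)<282.56 .
\]
By the Cauchy--Schwarz inequality, $\int_0^1 t/g\,dt\cdot\int_0^1 t\,g\,dt\ge\big(\int_0^1 t\,dt\big)^2=\frac14$. Hence
\[
J>\frac{117}{16\cdot282.56}>.02587 .
\]
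The fraction $2s(1-s+2sz)/(1-s+4sz)$ in \eqref{eq:loss} equals $1$ when $s=1$, and equals $(2z+1)/(4z+1)$ when $s=\frac12$. Therefore
\begin{align*}
\Lambda(1)&=.030951+\tfrac{23}{40}I_1+J>.030951+.18322+.02587>.2400,\\
\Lambda(\tfrac12)&=.030951+\tfrac14I_1+\tfrac{13}{40}I_2+\tfrac12J>.030951+.07966+.06513+.01293>.1886 .\qedhere
\end{align*}
\end{proof}

\end{document}
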